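\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\CCI{\hat{\mathbb{C}}}
\def\G{\Gamma}
\def\e{\epsilon}
\def\PP{\mathcal{P}}
\def\Ratp{\mathrm{Rat}_{+}}

\begin{document}
\title{The cooperation principle with boundedly many maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mean stability is the analogue of hyperbolicity in random complex dynamics. Mean stable polynomial systems are known to be dense, but the known proof gives no control of the number of maps in the approximating systems. We show that every compact family of polynomials becomes mean stable after adding a bounded number of maps arbitrarily close to it. The bound depends on a single member of the family, and not on the size of the family or of the perturbation. If one member is quadratic, $50$ maps suffice. For rational maps, boundedly many additional maps make the system either mean stable or minimal on the whole sphere. We also prove a version of the Forn\ae ss--Sibony theorem in which the noise takes a fixed finite number of values at all small amplitudes. Finally, we construct finite configurations of polynomials which force the kernel Julia set to be empty, whatever the other generators are.
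\end{abstract}

\section{Introduction}

We consider the random dynamics on the Riemann sphere $\CCI$ in which a map is chosen independently at each step, with a fixed law $\tau$. For polynomials, let $T_{\infty,\tau}(z)$ be the probability that the orbit of $z$ tends to $\infty$. If there is only one map, this function jumps along the Julia set. Sumi \cite{S3} proved that it is H\"older continuous when the maps generate a postcritically bounded semigroup with disconnected Julia set, and he studied it as a ``devil's coliseum''. This is an instance of his cooperation principle \cite{S1,S2}: if the kernel Julia set is empty, then the averaged system is not chaotic. The robust form of this property is mean stability, which plays the role that hyperbolicity plays for a single map.

The general results in this direction start from a continuum of maps. Forn\ae ss and Sibony \cite{FS} considered small absolutely continuous perturbations of one rational map. Sumi \cite{S1} showed that the kernel Julia set is empty if the support of $\tau$ contains suitable holomorphic families of polynomials. In \cite{S2} he proved that mean stable polynomial systems are open and dense. For Markov systems and for uniform noise on disks, see \cite{SW,W}. Finitely supported mean stable systems are also dense \cite[Theorem 1.5]{S2}. They are obtained by approximating a continuum of maps, so their cardinality is not controlled as the perturbation tends to zero.

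This leads to the question of how many maps are needed for cooperation. In its strongest form, it asks whether mean stable $m$-tuples of polynomials are dense for each fixed $m\geq 2$. We do not settle that question. We prove the statement up to an additive constant which does not depend on $m$.

\medskip
\noindent{\bf Main Results (rough statements).}
\begin{itemize}
\item[(I)] Every compact family $\G$ of polynomials becomes mean stable after adding at most $N$ maps arbitrarily close to $\G$. Here $N$ depends only on one member $f$ of $\G$. If $f$ has degree $d$ and connected Julia set, then $N=O(d^4)$. If $f$ is any quadratic polynomial, then $N=50$. For rational maps, boundedly many additional maps give either mean stability or minimality on $\CCI$. (See Theorems \ref{t:poly}, \ref{t:rat} and Corollary \ref{c:bound}.)
\item[(II)] For each polynomial $f$ there is a finite set $S\subset\CC$ such that $\{f+\e s\mid s\in S\}$ is mean stable for \emph{all} small $\e>0$. Its minimal sets correspond to the attracting cycles of $f$. One set of $36$ points works for every parameter in the Mandelbrot set. (See Theorem \ref{t:FS} and Example \ref{ex:36}.)
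\item[(III)] There are open sets $O_1,\dots,O_N$ of polynomials such that every compact family meeting all of them has empty kernel Julia set. They can be found arbitrarily close to any polynomial without a superattracting cycle in $\CC$. (See Theorem \ref{t:ker}.)
\end{itemize}

In (I) and (II) nothing is assumed about the dynamics of $f$. It may have a Cremer point, be infinitely renormalizable, or have a Julia set of positive area. No result on the density of hyperbolic maps is used.

The idea is to thicken an invariant set instead of thickening the noise. Suppose that the noise values form a grid of mesh about $\e$, wide enough to absorb one step of expansion by $f$. Then the $\e$-neighborhood of any set invariant under the noisy maps is a trapping region for $f$. The size of the grid depends on the derivative of $f$, but not on $\e$. It follows that every minimal set contains an attracting cycle of $f$, and Fatou's theorem bounds the number of minimal sets. Those which are not attracting can then be removed one at a time.

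Covering conditions of this kind are familiar from blenders \cite{BD} and from control with finitely many input values \cite{WB}. Removing a non-attracting minimal set by enlarging the family is an idea of Sumi \cite{S2}. We need a version of it in which the number of added maps is counted.

Section \ref{Main} contains the precise statements, and Section \ref{Background} lists the known results that we use. The proofs are in Section \ref{Proofs} and the examples in Section \ref{Examples}.

\section{Main results}\label{Main}

Let $\Ratp$ be the space of rational maps of degree at least two, with the topology of uniform convergence on $\CCI$. Let $\PP\subset\Ratp$ be the subspace of polynomials. For a non-empty compact set $\G\subset\Ratp$, let $G=\langle\G\rangle$ be the semigroup it generates. A \emph{word of length $n$} is a composition of $n$ elements of $\G$.

The Fatou set $F(G)$ is the largest open set on which $G$ is normal, and $J(G)=\CCI\setminus F(G)$. The \emph{kernel Julia set} is $J_{\ker}(G)=\bigcap_{g\in G}g^{-1}(J(G))$. We write $G(A)=\bigcup_{g\in G}g(A)$, and define $\G(A)$ in the same way.

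An \emph{invariant set} is a non-empty compact set $X$ with $\G(X)\subset X$. A \emph{minimal set} is an invariant set with no proper invariant subset. The \emph{orbit closure} of $A$ is $\overline{G(A)}$. We write $B(A,r)$ for the open $r$-neighborhood of $A$. The metric is Euclidean when we deal with polynomials on $\CC$, and it is the geodesic metric of the unit sphere when we deal with rational maps.

\begin{df}[\cite{S1,S2}]
The family $\G$ is \emph{mean stable} if there are non-empty open sets $U,V$ and an integer $n\geq 1$ such that
\begin{enumerate}
\item[(i)] $\overline V\subset U$ and $\overline U\subset F(G)$;
\item[(ii)] every word of length $n$ maps $\overline U$ into $V$;
\item[(iii)] every point of $\CCI$ is mapped into $U$ by some element of $G$.
\end{enumerate}
A minimal set $X$ is \emph{attracting} if (i) and (ii) hold for some $U,V,n$ with $X\subset V$.
\end{df}

For $f\in\PP$ with filled-in Julia set $K(f)$, we put
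$$L(f)=\max_{z\in K(f)}|f'(z)|,\qquad n(f)=\bigl(\lfloor\sqrt2\,L(f)\rfloor+1\bigr)^2 .$$
These numbers are invariant under affine conjugacy.

\begin{thm}[{\bf Boundedly many additional maps suffice}]\label{t:poly}
Let $\G\subset\PP$ be compact, let $f\in\G$ have degree $d$, and let $\delta>0$. Then there is a set $\Lambda$ of at most $n(f)+d-1$ polynomials such that $\G\cup\Lambda$ is mean stable. Each element of $\Lambda$ has the form $h+c$ with $h\in\G$ and $|c|<\delta$.
\end{thm}

\begin{cor}\label{c:bound}
In Theorem \ref{t:poly} one can take
\begin{enumerate}
\item $\sharp\Lambda\leq(\sqrt2\,d^2+1)^2+d-1$ if $J(f)$ is connected, and in particular if $\langle\G\rangle$ is postcritically bounded;
\item $\sharp\Lambda\leq 50$ if $d=2$.
\end{enumerate}
\end{cor}

\begin{rem}
Mean stability depends only on the support of the law. Hence a law with $m$ atoms is a limit of mean stable laws with at most $m+n(f)+d-1$ atoms, both weakly and in the Hausdorff distance of the supports. For each of these laws, $T_{\infty,\tau}$ is H\"older continuous and the averaged system converges exponentially fast (see Section \ref{Background}). Since we only add constants, the approximation stays inside families such as $\{z^d+c\mid c\in\CC\}$.
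\end{rem}

For $f\in\Ratp$, let $L_s(f)$ be the maximum of the spherical norm $\|Df\|$. Comparing areas gives $L_s(f)^2\geq\deg f$. The next theorem is a bounded version of \cite[Theorem 1.6]{S2}.

\begin{thm}[{\bf Rational maps}]\label{t:rat}
Let $\G\subset\Ratp$ be compact, let $f\in\G$, and let $\delta>0$. Then there is a set $\Lambda$ of at most $153L_s(f)^2$ maps such that one of the following holds.
\begin{enumerate}
\item $\G\cup\Lambda$ is mean stable.
\item $J(\langle\G\cup\Lambda\rangle)=\CCI$, and $\CCI$ is the only minimal set of $\G\cup\Lambda$.
\end{enumerate}
Each element of $\Lambda$ has the form $R\circ h$, where $h\in\G$ and $R$ is a rotation of the sphere by an angle less than $\delta$.
\end{thm}

We next consider small noise around one map. A finite set $S\subset\CC$ is an \emph{$L$-net} if the open unit disks centered at its points cover the disk $\{|z|\leq L\}$.

\begin{thm}[{\bf The Forn\ae ss--Sibony theorem with finitely many values}]\label{t:FS}
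Let $f\in\PP$ and $L>L(f)$. There are a neighborhood $\mathcal U$ of $f$ and a number $\e_0>0$ with the following property. Suppose that $S$ is an $L$-net, $0<\e<\e_0$, and $\G$ is a compact set with
$$\{f+\e s\mid s\in S\}\subset\G\subset\mathcal U .$$
Then $\G$ is mean stable. Its minimal sets are $\{\infty\}$ and exactly one set near each attracting cycle of $f$ in $\CC$. If $L$ is close enough to $L(f)$, there is an $L$-net with $n(f)$ points.
\end{thm}

Thus, at every point of the diagonal, the proportion of $m$-tuples which are not mean stable is exponentially small in $m$, uniformly at all small scales.

\begin{cor}\label{c:density}
For each $f\in\PP$ there is $r_0>0$ such that the following holds for all $m\geq 1$ and $0<r<r_0$. If $c_1,\dots,c_m$ are independent and uniformly distributed in $B(0,r)$, then $\{f+c_1,\dots,f+c_m\}$ is mean stable with probability at least
$$1-(4L(f)+5)^2\exp\bigl(-m/(2L(f)+4)^2\bigr).$$
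\end{cor}

In the last theorem, no condition is imposed on the remaining generators.

\begin{thm}[{\bf Configurations which force cooperation}]\label{t:ker}
Suppose that $f\in\PP$ has no superattracting cycle in $\CC$. Then there is an integer $N$ such that every neighborhood of $f$ contains non-empty open sets $O_1,\dots,O_N\subset\PP$ with the following property: if a compact set $\G\subset\PP$ meets every $O_j$, then $J_{\ker}(\langle\G\rangle)=\emptyset$.
\end{thm}

\begin{cor}\label{c:random}
Let $\rho$ be a Borel probability measure on $\PP$ whose support has non-empty interior. Let $h_1,\dots,h_m$ be independent with law $\rho$. Then the probability that $J_{\ker}(\langle h_1,\dots,h_m\rangle)\neq\emptyset$ tends to zero exponentially as $m\to\infty$.
\end{cor}

\section{Background and tools}\label{Background}

{\bf (I)} We use the following facts on a single map $f\in\Ratp$ of degree $d$ (see \cite{Mi}).
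\begin{itemize}
\item There are at most $2d-2$ attracting cycles. A polynomial has at most $d-1$ in $\CC$.
\item If the closure of the critical orbits misses $J(f)$, then $f$ has an attracting cycle.
\item If $f$ has no attracting cycle, the iterated preimages of any point accumulate at every point of $J(f)$.
\item On an invariant Siegel disk or Herman ring, $f$ is conformally conjugate to an irrational rotation. The boundary of such a domain lies in $J(f)$.
\item A holomorphic self-map of a hyperbolic domain with relatively compact image has an attracting fixed point, which attracts the whole domain.
\end{itemize}
We also use Buff's theorem \cite{Bu}: if $f\in\PP$ has connected Julia set, then $L(f)\leq d^2$.

\medskip
\noindent{\bf (II)} Let $\G\subset\Ratp$ be compact and let $G=\langle\G\rangle$. For $g\in G$ we have $J(g)\subset J(G)$ and $g^{-1}(J(G))\subset J(G)$ (see \cite{HM}). Every invariant set contains a minimal set, and distinct minimal sets are disjoint. A minimal set $X$ satisfies $\G(X)=X$, because $\G(X)$ is invariant. If there are finitely many minimal sets and all are attracting, then $\G$ is mean stable. To see this, take the unions of the sets $U$ and of the sets $V$, and a common multiple of the integers $n$.

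If $\G\subset\PP$, then $\{\infty\}$ is an attracting minimal set, and all other minimal sets are bounded. The set
$$\hat K(\G)=\{z\in\CC\mid G(\{z\})\text{ is bounded}\}$$
is compact, possibly empty, and is mapped into itself by $G$. By Montel's theorem its interior lies in $F(G)$. By the maximum principle it contains the inside of every Jordan curve that it contains.

\medskip
\noindent{\bf (III)} We need Sumi's classification of minimal sets \cite[Lemma 3.8]{S2}. If $\G\subset\Ratp$ is compact and $X$ is a minimal set which is not attracting, then one of the following holds.
\begin{enumerate}
\item[(a)] $X\cap J(G)\neq\emptyset$.
\item[(b)] Some $g\in G$ has a Siegel disk or Herman ring $\Delta$ with $g(\Delta)=\Delta$ and $X\cap\Delta\neq\emptyset$.
\end{enumerate}

The following results are not needed in the proofs, but they give the consequences of our theorems. Let $\tau$ have compact support $\G\subset\PP$, and put $M_\tau\varphi=\int\varphi\circ h\,d\tau(h)$. If $J_{\ker}(G)=\emptyset$, then $T_{\infty,\tau}$ is H\"older continuous \cite[Theorem 1.9]{S2}. Mean stability is an open condition, and it implies $J_{\ker}(G)=\emptyset$. It also implies that, in a suitable H\"older norm, $M_\tau^n\varphi$ approaches a finite-dimensional space exponentially fast \cite[Theorems 1.5, 1.10]{S2}.

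\section{Proofs of the main results}\label{Proofs}

\subsection{The trapping lemma}

\begin{df}
A finite family $\Lambda$ is an \emph{$\e$-cover of $f$ on a compact set $E$} if
$$f\bigl(\overline{B(x,\e)}\bigr)\subset\bigcup_{h\in\Lambda}B(h(x),\e)\qquad\text{for every }x\in E.$$
By compactness, this property survives small perturbations of the elements of $\Lambda$.
\end{df}

The following lemma applies both to polynomials with $E\subset\CC$ and to rational maps with $E=\CCI$.

\begin{lem}\label{l:trap}
Let $\Lambda$ be an $\e$-cover of $f$ on $E$, and let $X\subset E$ be an invariant set for $\Lambda$. Put $W=B(X,\e)$. Then either $W=\CCI$, or the $f$-orbit of every point of $W$ converges to an attracting cycle of $f$ contained in $W$.
\end{lem}

\begin{proof}
Since $X$ is compact, $\overline W$ is the union of the sets $\overline{B(x,\e)}$ with $x\in X$. Since $h(x)\in X$ for $h\in\Lambda$ and $x\in X$, the covering property gives
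$$f(\overline W)\subset W .$$
If $\overline W=\CCI$, then $W=\CCI$, because $f$ is surjective.

Otherwise every component of $W$ is hyperbolic. There are only finitely many components, since each contains a ball of radius $\e$. The map $f$ sends the closure of each component into a component. Hence each component is eventually mapped into a component $W_0$ which satisfies $f^q(\overline{W_0})\subset W_0$ for some $q\geq1$. The map $f^q$ has an attracting fixed point in $W_0$, which attracts all of $W_0$.
\end{proof}

\begin{lem}\label{l:grid}
If $k$ is an integer with $k>\sqrt2\,L$, then there is an $L$-net with $k^2$ points.
\end{lem}

\begin{proof}
Divide the square $[-L,L]^2$ into $k^2$ equal squares and take their centers. The half-diagonal of each small square is $\sqrt2\,L/k<1$.
\end{proof}

\begin{lem}\label{l:local}
Let $f\in\PP$ and $L>L(f)$, and let $A$ be the set of attracting periodic points of $f$, including $\infty$. There are a compact set $E\subset\CC$, a number $\e_0>0$, an open neighborhood $\mathcal U$ of $f$, and disks $D_a$ centered at the points $a\in A$ with disjoint closures, such that the following hold.
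\begin{enumerate}
\item $K(h)\subset E$ for all $h\in\mathcal U$.
\item If $S$ is an $L$-net and $0<\e<\e_0$, then $\{f+\e s\mid s\in S\}$ is an $\e$-cover of $f$ on $E$.
\item The maps in $\mathcal U$ send $\overline{D_a}$ into a fixed compact subset of $D_{f(a)}$. Also $B(a,\e_0)\subset D_a$ for $a\neq\infty$.
\item For $a\neq\infty$, the diameter of $w(D_a)$ tends to zero as the length of the word $w$ in $\mathcal U$ tends to infinity, uniformly in $w$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a compact neighborhood $E$ of $K(f)$ and $\e_0>0$ such that $|f'|\leq L$ on $B(E,\e_0)$. For $x\in E$ and $\e<\e_0$ we have
$$f\bigl(\overline{B(x,\e)}\bigr)\subset\overline{B(f(x),L\e)}\subset\bigcup_{s\in S}B(f(x)+\e s,\e),$$
which is statement 2.

Let $r$ be a common escape radius for the polynomials near $f$. For some $n$ we have $|f^n|>r+1$ outside the interior of $E$. Then $|h^n|>r$ there for all $h$ close to $f$, which gives statement 1.

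Along each attracting cycle in $\CC$, choose radii with $r_{f(a)}>|f'(a)|r_a$ and multiply them by a small constant. Let $D_\infty$ be a small disk around $\infty$. After shrinking $\mathcal U$ and $\e_0$, we obtain statement 3. By the Schwarz--Pick lemma, the maps $h:D_a\to D_{f(a)}$ then contract the hyperbolic metrics by a uniform factor. This gives statement 4.
\end{proof}

\subsection{Proof of Theorem \ref{t:poly} and Corollary \ref{c:bound}}

We first show that one translate is enough to destroy a non-attracting minimal set.

\begin{lem}\label{l:kill}
Let $\G\subset\PP$ be compact, let $X$ be a bounded minimal set which is not attracting, and let $\eta>0$. Then there are $h\in\G$ and $c\in\CC$ with $|c|<\eta$ such that $X\cap\hat K(\G\cup\{h+c\})=\emptyset$.
\end{lem}

\begin{proof}
Write $K'=\hat K(\G\cup\{h+c\})$, where $h$ and $c$ are to be chosen. The set $X\cap K'$ is compact and is mapped into itself by $\G$. By minimality, it suffices to arrange that $X\not\subset K'$. We use the classification in Section \ref{Background}(III).

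\emph{Case (a).} Let $x\in X\cap J(G)$. Since $\G(X)=X$, we can write $x=h(x')$ with $h\in\G$ and $x'\in X$. The point $x$ is not interior to $\hat K(\G)$, so there is $c$ with $|c|<\eta$ and $x+c\notin\hat K(\G)$. The map $h+c$ sends $x'$ to $x+c$. Hence $x'\notin K'$.

\emph{Case (b).} Polynomials have no Herman rings, so $\Delta$ is a Siegel disk of $g$. Write $g=h\circ g_0$ with $h\in\G$ and $g_0\in G\cup\{\mathrm{Id}\}$. Let $\phi:\{|\zeta|<1\}\to\Delta$ be a linearizing map, and put $\Delta_r=\phi(\{|\zeta|\leq r\})$ for $0\leq r<1$. Fix $b\in\partial\Delta\subset J(g)$. Choose $c$ with $0<|c|<\eta$ such that
$$\phi(0)+c\in\Delta\qquad\text{and}\qquad b+c\notin K(g).$$
Note that $g+c=(h+c)\circ g_0$ maps $K'$ into itself, and that $K'\subset K(g)$.

Suppose that $X\subset K'$, so that $K'$ meets $\Delta$. If $\phi(\zeta)\in K'$, then $K'$ contains the closure of the $g$-orbit of this point, and therefore contains $\Delta_{|\zeta|}$. Thus either $K'\cap\Delta=\Delta_r$ for some $r<1$, or $\Delta\subset K'$.

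In the first case, $\Delta_r$ is open and closed in $K'$. The set $\Delta_r+c=(g+c)(\Delta_r)$ is a connected subset of $K'$. It contains $\phi(0)+c$, which lies in $K'\cap\Delta=\Delta_r$. Hence $\Delta_r+c\subset\Delta_r$. This is impossible, because $\Delta_r$ is compact and non-empty, and $c\neq0$.

In the second case, $\Delta+c=(g+c)(\Delta)\subset K'$. Taking closures gives $b+c\in K'\subset K(g)$, contrary to the choice of $c$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:poly}.}
Put $k=\lfloor\sqrt2\,L(f)\rfloor+1$, and choose $L>L(f)$ with $\sqrt2\,L<k$. Let $S$ be an $L$-net with $k^2=n(f)$ points, and let $E,\e_0$ be as in Lemma \ref{l:local}. Choose $0<\e<\e_0$ such that $\e|s|<\delta/d$ for all $s\in S$. Put
$$\G_0=\G\cup\{f+\e s\mid s\in S\}.$$

Let $\G'\subset\PP$ be any compact set containing $\G_0$, and let $X$ be a bounded minimal set of $\G'$. Since $f\in\G'$, we have $X\subset K(f)\subset E$. By Lemma \ref{l:trap}, the $f$-orbit of a point of $X$ converges to an attracting cycle in $\CC$. Since $X$ is closed and $f(X)\subset X$, this cycle lies in $X$. Thus \emph{every bounded minimal set of $\G'$ contains an attracting cycle of $f$}. In particular, $\G'$ has only finitely many minimal sets.

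Let $\nu(\G')$ be the number of attracting cycles of $f$ contained in $\hat K(\G')$. Then $\nu(\G_0)\leq d-1$. Suppose that $\G_j\supset\G_0$ has been constructed and is not mean stable. By Section \ref{Background}(II), it has a bounded minimal set $X$ which is not attracting. Apply Lemma \ref{l:kill} to $\G_j$ and $X$ with $\eta=\delta/d$, and put $\G_{j+1}=\G_j\cup\{h+c\}$. Then $\hat K(\G_{j+1})\subset\hat K(\G_j)\setminus X$, and $X$ contains an attracting cycle of $f$. Hence $\nu(\G_{j+1})<\nu(\G_j)$.

The construction therefore stops at a mean stable family $\G_j$ with $j\leq d-1$. We have added at most $n(f)+d-1$ maps. Each differs from an element of $\G$ by a sum of at most $d$ constants of modulus less than $\delta/d$.
\qed

\medskip
\noindent{\bf Proof of Corollary \ref{c:bound}.}
Statement 1 follows from Buff's theorem. For statement 2, an affine conjugacy allows us to assume that $f(z)=z^2+a$. Put $\beta=(1+\sqrt{1+4|a|})/2$. Then $\beta^2=\beta+|a|$ and $K(f)\subset\{|z|\leq\beta\}$.

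If $|a|\leq7/2$, then $\sqrt2\,L(f)\leq\sqrt2\,(1+\sqrt{15})<7$. So $n(f)\leq49$, and Theorem \ref{t:poly} applies.

If $|a|>7/2$, then $\beta>1+\sqrt2$, and so $|a|-\beta=\beta^2-2\beta>1$. The two inverse branches $\pm\sqrt{z-a}$ map the disk $\{|z|\leq\beta\}$ into itself. Their derivatives are bounded by $\kappa=1/(2\sqrt{|a|-\beta})<1/2$. Hence $K(f)$ is covered by $2^n$ sets of diameter at most $2\beta\kappa^n$. The difference set $K(f)-K(f)$ is then covered by $4^n$ sets of diameter at most $4\beta\kappa^n$, so it has zero area. Choose $c$ outside it with $|c|<\delta$. No point $z$ has both $f(z)$ and $f(z)+c$ in $K(f)$. Therefore $\{\infty\}$ is the only minimal set of $\G\cup\{f+c\}$, and this family is mean stable.
\qed

\subsection{Proof of Theorem \ref{t:rat}}

We identify $\CCI$ with the unit sphere in $\RR^3$. For $\omega\in\RR^3$, let $R_\omega$ be the rotation about the axis $\omega$ by the angle $|\omega|$.

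\begin{lem}\label{l:sphere}
Let $L\geq1$. There is a set $S\subset\RR^3$ with $\sharp S\leq147L^2$ such that, for all small $\e>0$ and all $y\in\CCI$,
\begin{equation}\label{eq:cover}
\overline{B(y,L\e)}\subset\bigcup_{s\in S}B(R_{\e s}(y),\e).
\end{equation}
\end{lem}

\begin{proof}
Let $S$ consist of the integer points of $[-3L,3L]^3$ having at least one zero coordinate. Then $\sharp S\leq3(6L+1)^2\leq147L^2$.

A point of $\overline{B(y,L\e)}$ has the form $y+\e v+O(\e^2)$ with $v\perp y$ and $|v|\leq L$. Choose $j$ with $|y_j|\geq1/\sqrt3$. On the plane $\{\omega_j=0\}$ we have $|\omega|/\sqrt3\leq|\omega\times y|\leq|\omega|$. Hence $v=\omega\times y$ for some $\omega$ in this plane with $|\omega|\leq\sqrt3\,L$. A nearest integer point $s$ of the plane belongs to $S$ and satisfies $|v-s\times y|\leq1/\sqrt2$. Finally, $R_{\e s}(y)=y+\e\,s\times y+O(\e^2)$, and all error terms are uniform in $y$.
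\end{proof}

\begin{lem}\label{l:seed}
If $f\in\Ratp$ has no attracting cycle, then there are rotations $R$ arbitrarily close to the identity such that some element of $\langle f,R\circ f\rangle$ has an attracting fixed point.
\end{lem}

\begin{proof}
By Section \ref{Background}(I), there is a critical point $c$ such that the closure of $\{f^j(c)\mid j\geq1\}$ contains a point $y\in J(f)$. The iterated preimages of $c$ accumulate at $y$. So there are $j,n\geq1$ and an arbitrarily small rotation $R$ with $f^n(R(f^j(c)))=c$. The point $c$ is a superattracting fixed point of $f^n\circ R\circ f^j$.
\end{proof}

\begin{lem}\label{l:push}
Let $\G\subset\Ratp$ be compact, let $f\in\G$, and let $X$ be a minimal set which is not attracting. We can add at most three maps $R\circ h$ to $\G$ so that the orbit closure of $X$ under the enlarged family meets $J(f)$. Here each $R$ is an arbitrarily small rotation, and each $h$ belongs to $\G$ or is a map added earlier.
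\end{lem}

\begin{proof}
For any compact $\G'\supset\G$, the orbit closure $X'$ of $X$ under $\G'$ contains $X$ and satisfies $\G'(X')=X'$. Indeed, $\G'(X')$ is compact and contains $\langle\G'\rangle(X)$.

Suppose first that $X'$ contains a point $x\in J(\langle\G'\rangle)$. Write $x=h(x')$ with $h\in\G'$ and $x'\in X'$. By Montel's theorem, there are points $z$ arbitrarily close to $x$ which some element of $\langle\G'\rangle$ maps into $J(f)$. Adding $R\circ h$, where $R$ is a small rotation with $R(x)=z$, gives the conclusion. This settles case (a) of the classification.

In case (b), it remains to reach the Julia set with two maps. Write $g=h\circ g_0$ with $h\in\G$ and $g_0\in G\cup\{\mathrm{Id}\}$. Take $x\in X\cap\Delta$ and a small rotation $R_1$ such that $x_0=R_1(g(x))$ lies in $\Delta$ and is not a fixed point of $g$. Let $R_2$ be a small rotation of infinite order which fixes $x_0$. Put
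$$\G'=\G\cup\{R_1\circ h,\ R_2\circ h\}.$$
Then $x_0\in X'$. We claim that $X'$ meets $\partial\Delta$, which lies in $J(\langle\G'\rangle)$.

Suppose not, and let $Y$ be the component of $X'$ containing $x_0$. Then $Y$ is a compact subset of $\Delta$. The closure of each $g$-orbit in $\Delta$ is a connected set which contains the starting point and is mapped onto itself by $g$. So $Y$ is a union of such sets. It follows that $g(Y)=Y$, and that $Y$ contains a Jordan curve through $x_0$.

The set $R_2(Y)=(R_2\circ g)(Y)$ is a connected subset of $X'$ containing $x_0$. Hence $R_2(Y)\subset Y$. Since $R_2$ has infinite order and $Y$ is closed, $Y$ is invariant under all rotations fixing $x_0$. As $Y$ is connected, contains $x_0$, and is neither a point nor the sphere, it is a closed round disk. Now $g$ is injective on $\Delta$ and $g(Y)=Y$. Thus $g$ restricts to a conformal automorphism of a round disk, and so $g$ is a M\"obius map. This contradicts $\deg g\geq2$.
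\end{proof}

\noindent{\bf Proof of Theorem \ref{t:rat}.}
Put $d=\deg f$ and $L=L_s(f)$. All rotations chosen below have angle less than $\delta/(6d)$.

\emph{Step 1: marked cycles.} If $f$ has attracting cycles, we mark all of them. Otherwise we add the map $R\circ f$ of Lemma \ref{l:seed} and mark the attracting fixed point given by that lemma. There are at most $2d-2$ marked cycles, and each is attracting for an element of the semigroup.

\emph{Step 2: the grid.} Fix a repelling cycle $\{p_i\}_{i\in\mathbb Z/q\mathbb Z}$ of $f$, with $f(p_i)=p_{i+1}$. Let $S$ be as in Lemma \ref{l:sphere}. Choose $\e>0$ so small that (\ref{eq:cover}) holds, that the basin of every marked cycle contains a ball of radius $\e$, and that
\begin{equation}\label{eq:exp}
\prod_{i}\ \inf_{z\in B(p_i,\e)}\|Df_z\|>1 .
\end{equation}
Add the maps $R_{\e s}\circ f$ for $s\in S$. By (\ref{eq:cover}), they form an $\e$-cover of $f$ on $\CCI$.

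Call a set $X$ \emph{$\e$-dense} if $B(X,\e)=\CCI$. The following statements hold for the present family and for every larger compact family, with semigroup $G$.
\begin{enumerate}
\item[(A)] An $\e$-dense invariant set contains all marked cycles.
\item[(B)] Every invariant set contains a marked cycle. An invariant set which meets $J(f)$ is $\e$-dense.
\item[(C)] $B(p_0,\e)\subset J(G)$.
\end{enumerate}
Statement (A) holds because such a set meets the basin of each marked cycle. Statement (B) follows from (A) and Lemma \ref{l:trap}.

To prove (C), let $z\in B(p_i,\e)$. Then $p_{i+1}\in\overline{B(f(z),L\e)}$. Applying (\ref{eq:cover}) with $y=f(z)$, we find $s\in S$ with $R_{\e s}(f(z))\in B(p_{i+1},\e)$. So every point of $B(p_0,\e)$ has an orbit which follows these balls forever. Rotations are isometries, so (\ref{eq:exp}) shows that the spherical derivatives along this orbit are unbounded. Hence $G$ is not normal at that point.

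\emph{Step 3: removing minimal sets.} Suppose that the current family has a minimal set $X$ which is neither attracting nor $\e$-dense. By (B), $X$ contains a marked cycle, and $X$ is the orbit closure of this cycle. Add at most three maps as in Lemma \ref{l:push}. By (B), the orbit closure of the cycle becomes $\e$-dense, and it stays so under further enlargements. Thus this step occurs at most once for each marked cycle. At the end, every minimal set is attracting or $\e$-dense.

\emph{Step 4: conclusion.} By (B) there are finitely many minimal sets. If all are attracting, the family is mean stable.

Otherwise some minimal set $X$ is $\e$-dense. By (A) and (B), it is the only minimal set. Every orbit closure contains $X$, so every orbit enters the open set $B(p_0,\e)$. By (C) and backward invariance, $J(G)=\CCI$.

By Montel's theorem, $\bigcup_{g\in G}g^{-1}(V)$ is then open and dense for every non-empty open set $V$. By Baire's theorem, the points with dense orbit form a dense set. Take $x\in X$, and add a map $R\circ f$ such that $R(f(x))$ has a dense orbit. Every invariant set of the new family contains $X$, and hence equals $\CCI$.

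The number of added maps is at most
$$1+147L^2+3(2d-2)+1\leq147L^2+6d\leq153L^2 .$$
Each is obtained from an element of $\G$ by at most $6d$ rotations of angle less than $\delta/(6d)$.
\qed

\subsection{Proofs of Theorem \ref{t:FS} and Corollary \ref{c:density}}

\noindent{\bf Proof of Theorem \ref{t:FS}.}
Take $E,\e_0,\mathcal U$ and the disks $D_a$ from Lemma \ref{l:local}, and put $U=\bigcup_{a\in A}D_a$. The set $\G(\overline U)$ is a compact subset of $U$, so it lies in an open set $V$ with $\overline V\subset U$. Since $\G$ is compact, it also maps a neighborhood of $\overline U$ into $U$. By Montel's theorem, $\overline U\subset F(G)$. Thus conditions (i) and (ii) of mean stability hold with $n=1$.

Let $X$ be any invariant set. If $X$ is unbounded or contains $\infty$, it meets $D_\infty$. Otherwise $X\subset K(h)\subset E$ for $h\in\G$. By Lemma \ref{l:trap}, $B(X,\e)$ contains a point $a\in A\setminus\{\infty\}$, so $X$ meets $B(a,\e)\subset D_a$. In both cases $X$ meets $U$. Applying this to orbit closures gives condition (iii).

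Fix $h\in\G$ and an attracting cycle $C$ of $f$, and put $U_C=\bigcup_{a\in C}D_a$. The compact set $\G(\overline{U_C})\subset U_C$ is invariant, so it contains a minimal set. The map $h$ has a cycle in $U_C$ which attracts all of $U_C$. Every invariant set meeting $U_C$ contains this cycle, so exactly one minimal set meets $U_C$. Every minimal set meets $U$, so there are no others. The last assertion of the theorem is Lemma \ref{l:grid}.
\qed

\medskip
\noindent{\bf Proof of Corollary \ref{c:density}.}
Put $L=L(f)+1$ and $\e=r/(L+1)$. The points $c_j/\e$ are uniformly distributed in $B(0,L+1)$. Take a maximal subset $Q$ of $\{|z|\leq L\}$ whose points have mutual distances at least $1/2$. Comparing areas gives $\sharp Q\leq(4L+1)^2$.

If each disk $B(q,1/2)$ with $q\in Q$ contains one of the points $c_j/\e$, then these points form an $L$-net. Theorem \ref{t:FS} then applies, provided that $r$ is smaller than a constant depending only on $f$. A given disk contains none of the points with probability
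$$\bigl(1-(2L+2)^{-2}\bigr)^m\leq\exp\bigl(-m/(2L+2)^2\bigr).$$
Summing over $Q$ gives the result.
\qed

\subsection{Proofs of Theorem \ref{t:ker} and Corollary \ref{c:random}}

\noindent{\bf Proof of Theorem \ref{t:ker}.}
Apply Lemma \ref{l:local} with $L=L(f)+1$. Choose $0<\kappa\leq1$ such that $\kappa<|f'(a)|$ for all $a\in A\setminus\{\infty\}$. Choose $s_1,\dots,s_N$ such that the disks $B(s_j,\kappa)$ cover $\{|z|\leq L\}$. For small $\e$ we have $f(B(a,\e))\supset B(f(a),\kappa\e)$ for all these $a$. Hence the maps $h_j=f+\e s_j$ lie in $\mathcal U$, form an $\e$-cover of $f$ on $E$, and satisfy
\begin{equation}\label{eq:blend}
\overline{B(f(a),\e)}\subset\bigcup_{j=1}^N h_j(B(a,\e))\qquad(a\in A\setminus\{\infty\}).
\end{equation}
Property (\ref{eq:blend}) is open in $(h_1,\dots,h_N)$, by Rouch\'e's theorem and compactness. So all three properties hold for all $h_j\in O_j$, where $O_j$ is a small neighborhood of $f+\e s_j$. Since $\e$ can be arbitrarily small, the sets $O_j$ can be placed in any neighborhood of $f$.

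Let $\G$ be compact and contain maps $h_j\in O_j$. Suppose that $X=J_{\ker}(\langle\G\rangle)$ is non-empty. It is an invariant set contained in the Julia set, so it is bounded and $X\subset K(h_1)\subset E$. By Lemma \ref{l:trap}, there are $a\in A\setminus\{\infty\}$ and $x\in X\cap B(a,\e)$.

Let $q$ be the period of $a$, and let $z\in B(a,\e)$. Using (\ref{eq:blend}) repeatedly, we find for each $n$ a word $w_n$ of length $nq$ in $h_1,\dots,h_N$ with $z\in w_n(B(a,\e))$. Both $z$ and $w_n(x)$ lie in $w_n(D_a)$, whose diameter tends to zero. Since $w_n(x)\in X$, we get $z\in X$.

Thus $B(a,\e)\subset X\subset\hat K(\G)$. The interior of $\hat K(\G)$ lies in the Fatou set, which is a contradiction.
\qed

\medskip
\noindent{\bf Proof of Corollary \ref{c:random}.}
In each degree, the polynomials with a periodic critical point in $\CC$ lie in a countable union of proper algebraic subsets. So the interior of the support of $\rho$ contains a map $f$ to which Theorem \ref{t:ker} applies. Choose $O_1,\dots,O_N$ inside the support, and put $p=\min_j\rho(O_j)>0$. The probability that the sample misses some $O_j$ is at most $N(1-p)^m$.
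\qed

\section{Examples}\label{Examples}

\begin{ex}\label{ex:36}
Let
$$S=\{\,0.7(j+ik)\mid j,k\in\{\pm1,\pm3,\pm5\}\,\}.$$
This is a $4.2$-net with $36$ points. If $f(z)=z^2+a$ with $a$ in the Mandelbrot set, then $L(f)\leq4$. By Theorem \ref{t:FS}, the family $\{z^2+a+\e s\mid s\in S\}$ is mean stable for all small $\e>0$. Let $\tau$ be any law with this support.

If $f$ has an attracting cycle in $\CC$, there are exactly two minimal sets, and $T_{\infty,\tau}$ is a non-constant H\"older function. Otherwise $\{\infty\}$ is the only minimal set, and $T_{\infty,\tau}\equiv1$. The second case includes all parabolic, Siegel, Cremer and infinitely renormalizable parameters. In particular, it includes the Julia sets of positive area in \cite{BC,AL}.
\end{ex}

\begin{ex}
The number of noise values alone does not guarantee cooperation. Let $f(z)=z^2+a$, where $a\in(-2,-1)$ and $K(f)=J(f)$; the Feigenbaum parameter is one choice. Take $b$ between $|a|$ and the positive fixed point of $f$. Then $f([-b,b])\subset(-b,b)$.

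Consequently, any compact family $\G\ni f$ of sufficiently small real translates of $f$ preserves $[-b,b]$. This interval lies in $K(f)=J(f)$, and hence in $J_{\ker}(\langle\G\rangle)$. By Theorem \ref{t:FS}, adding the $36$ complex translates of Example \ref{ex:36} makes the family mean stable, provided that all the translations are small enough.
\end{ex}

\begin{ex}
The second stage of the proof of Theorem \ref{t:poly} cannot be omitted. Let $\G=\{z^2,\ z^2+1/4\}$ and $f(z)=z^2$. All maps $z^2+c$ with $|c|\leq1/4$ preserve the disk $\{|z|\leq1/2\}$. So a bounded minimal set remains after a small grid around $f$ has been added. It contains $0$, and therefore it contains the parabolic fixed point $1/2$ of $z^2+1/4$. This minimal set is not attracting. Adding the single map $z^2+1/4+\eta$, for any $\eta>0$, destroys it and makes the family mean stable.
\end{ex}

\end{document}
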